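\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator*{\Res}{Res}

\title[Topological recursion on transalgebraic spectral curves]
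{A short construction of topological recursion on transalgebraic spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouchard, Kramer and Weller defined topological recursion on a spectral curve with exponential singularities as a limit along meromorphic spectral curves. Their main theorem says that the limit exists, is meromorphic, and does not depend on a parameter in the approximation. We give a short proof, in which all the ramification points that collide at an exponential singularity are accounted for by one integral over a fixed circle. The proof allows more general approximations and gives a residue formula for the limit. Topological recursion for Atlantes Hurwitz numbers follows in a few lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Topological recursion \cite{EO07,BE13} attaches symmetric multidifferentials $\omega_{g,n}$ to a spectral curve $(\Sigma,x,y,B)$ by taking residues at the ramification points of $x$. In Hurwitz theory one often has
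\[
 x=M_0e^{M_1},\qquad xy=M_2,
\]
with $M_0,M_1,M_2$ meromorphic on a compact surface $\Sigma$. Bouchard, Kramer and Weller \cite{BKW24} call such curves \emph{transalgebraic}, and found that it matters whether the poles of $M_1$ take part in the recursion. For $x=ze^{-z^r}$ and $xy=z$, leaving out $z=\infty$ gives Hurwitz numbers with completed cycles \cite{DKPS23}, while including it gives the Atlantes Hurwitz numbers of \cite{ALS16}.

To include these points, they fix $\tau\in\C$, run the usual recursion for
\begin{equation}\label{e:xN}
 x_N=M_0\Big(1+(\tau-1)\frac{M_1}{N}\Big)^{-N}\Big(1+\tau\frac{M_1}{N}\Big)^{N},
 \qquad y_N=\frac{M_2}{x_N},
\end{equation}
and let $N\to\infty$. The theory rests on \cite[Theorem~4.3]{BKW24}: \emph{for a compact admissible transalgebraic curve, the limits exist, are meromorphic on $\Sigma^n$, and are independent of $\tau$.}

\subsubsection{The difficulty}
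The function $x_N$ has ramification points of order $N$, which run into the poles of $M_1$. The recursion at each of them sums over subsets of $N$ sheets, and the individual contributions can diverge. The proof in \cite{BKW24} globalises the recursion over $\Sigma$ and turns it into iterated residues. It then takes eight steps, which follow the leading coefficients in powers of $x_N$ through these residues for $\tau=0$, and finally control the Taylor series in $\tau$.

\subsubsection{An observation}
The function $x_Ny_N=M_2$ does not depend on $N$. It is therefore a local coordinate at every point of a fixed punctured disc around each pole of $M_1$, however $x_N$ ramifies there. We show that at such points the recursion can be written with an integrand that mentions neither the sheets nor their number. The residues in the disc then add up to an integral over its boundary, where $x_N\to x$ uniformly.

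\subsection{Main results}

Theorem~\ref{t:main} contains \cite[Theorem~4.3]{BKW24}, for every genus of $\Sigma$ and all admissible finite ramification. Its proof needs no estimates in $N$ and treats all $\tau$ at once. It also applies to sequences other than \eqref{e:xN}, and computes the limit by ordinary residues on the transalgebraic curve. The only result we import is that the usual recursion is well defined on admissible curves (Theorem~\ref{t:sym}). In Corollary~\ref{c:atlantes} we use the freedom in the sequence to recover the theorem of \cite{BKW24} on Atlantes Hurwitz numbers, without quantum curves.

\subsection{Related developments}

The closest work is the generalised topological recursion of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS25}, which builds on the $x$--$y$ swap \cite{ABDKS22} and the higher loop equations of \cite{DKPS23,BDKS24}. Our integrand \eqref{e:Theta} is a variant of theirs. The idea that such an integrand behaves well in limits, and the degree count in Lemma~\ref{l:poles}(a), are also theirs. Their recursion has since been applied to essential singularities by moving the contour away from them; we know that work through the account in \cite[Section~1.4]{W26}.

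The generalised recursion does not directly give the theorem. It differs from the Bouchard--Eynard recursion at points of type $(r,s)=(N,1)$ with $N\geq3$ \cite{ABDKS25,CH26}, and these are the points that cause the difficulty. Our variant uses the variables $(\log x,xy)$ but regularises $B$ with $x$. We derive it directly from the Bouchard--Eynard recursion. The derivation is a free field calculation, guided by the relation between $\mathcal W(\mathfrak{gl}_r)$ and $\mathcal W_{1+\infty}$ \cite{FKRW95} and by the use in \cite{BE17} of symmetric functions of all sheets but one.

Lemma~\ref{l:merge} is a local form of the globalisation of \cite{BE13,BBCKS25}. For the Atlantes curve, convergence was reproved in \cite[Section~7.3.2]{ABDKS24} using explicit formulae from symplectic duality, and the approximation by generic polynomials in Section~\ref{s:atlantes} comes from there.

\subsection{Outline of the paper}

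Sections~\ref{s:TR} and \ref{s:trans} set up the recursion and the approximating curves. Section~\ref{s:main} rewrites the recursion and proves the theorem. Section~\ref{s:atlantes} treats Atlantes Hurwitz numbers, and Section~\ref{s:open} concludes.

\subsection{Notation}

We write $\set n=\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$, and $[u^k]$ extracts a coefficient. Throughout,
\[
 Y=xy,\qquad dX=\frac{dx}{x},\qquad \partial_X=x\frac{d}{dx},\qquad \omega_{0,1}=y\,dx=Y\,dX .
\]
The variables $\hslash$ and $u$ are formal, and analytic statements are meant coefficientwise.

\section{Topological recursion on meromorphic spectral curves}\label{s:TR}

\subsection{Spectral curves}

A \emph{meromorphic spectral curve} $(\Sigma,x,y,B)$ consists of a compact connected Riemann surface, two non-constant meromorphic functions that separate the points where both are finite, and a symmetric bidifferential whose only singularity is a double pole of biresidue $1$ on the diagonal.

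Near $q\in\Sigma$ choose a coordinate $\zeta$ such that $x-x(q)$, or $1/x$ if $x(q)=\infty$, equals $\zeta^{r_q}$. For $z$ near $q$, let $\ff_q(z)$ be the set of $r_q$ points near $q$ in the fibre of $x$ through $z$. If $r_q\geq2$, let $s_q$ be the least $k$ not divisible by $r_q$ such that $\zeta^{k-1}d\zeta$ occurs in $\omega_{0,1}$.

\begin{definition}\label{d:adm}
A ramification point $q$ is \emph{admissible} if $\gcd(r_q,s_q)=1$ and either $s_q\leq-1$, or $1\leq s_q\leq r_q+1$ and $r_q\equiv\pm1\pmod{s_q}$. The curve is admissible if all its ramification points are.
\end{definition}

By coprimality, $Y$ takes distinct values on $\ff_q(z)$ for $z\neq q$ near $q$. If $Y$ is finite at $q$ and $dY(q)\neq0$, then $s_q\in\{1,r_q+1\}$, so $q$ is admissible.

\subsection{Topological recursion}

We use a bracket for the sums over set partitions. Given symmetric $\omega_{g,n}$ with $\omega_{0,2}=B$, put $\omega_n=\sum_g\hslash^{2g-2+n}\omega_{g,n}$, omitting $\omega_{0,1}$. Let the $\phi(z)$ be commuting symbols that transform as one-forms in $z$. For distinct points, set
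\[
 \big\langle\phi(w_1)\cdots\phi(w_m)\,\big|\,z_{\set n}\big\rangle
 =\sum_{\mu}\prod_{I\in\mu}\omega_{|I|}(I),
\]
where $\mu$ runs over the partitions of $\{w_1,\dots,w_m,z_1,\dots,z_n\}$ in which every block contains some $w_i$. The bracket is extended linearly and commutes with derivatives and integrals in the $w_i$. We write $\langle A\rangle$ if $n=0$. Then $\langle\phi(z)\,|\,z_{\set n}\rangle=\omega_{n+1}(z,z_{\set n})$, and
\begin{equation}\label{e:conn}
 \big\langle A\,\phi(z_1)\cdots\phi(z_n)\big\rangle
 =\sum_{I\subseteq\set n}\langle A\,|\,z_I\rangle\,\Big\langle\prod_{i\notin I}\phi(z_i)\Big\rangle .
\end{equation}

\begin{definition}[\cite{BE13}]\label{d:TR}
For $z$ near $q\in\Sigma$, let
\begin{equation}\label{e:T}
 T_q(z)=\phi(z)\prod_{w\in\ff_q(z)\setminus\{z\}}\Big(1+\frac{\hslash\,\phi(w)}{(Y(w)-Y(z))\,dX}\Big).
\end{equation}
The \emph{correlators} of an admissible curve are given, for $2g-1+n>0$, by
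\begin{equation}\label{e:TR}
 \omega_{g,n+1}(z_0,z_{\set n})=[\hslash^{2g-1+n}]\sum_{q}\Res_{z=q}\Big(\int_q^zB(z_0,\cdot)\Big)
 \big\langle\phi(z)-T_q(z)\,\big|\,z_{\set n}\big\rangle .
\end{equation}
\end{definition}

Only ramification points contribute, since $T_q=\phi$ elsewhere. The formula is a recursion because $\phi-T_q$ is divisible by $\hslash$. Expanding \eqref{e:T} gives the familiar sum over non-empty sets of other sheets.\footnote{Signs in the recursion kernel vary in the literature. Ours is the one for which the correlators solve the abstract loop equations, as required in \cite[Section~2.2]{BKW24}.}

\begin{theorem}[{\cite{BBCCN24}; see also \cite[Section~2]{BBCKS25}}]\label{t:sym}
If all ramification points are admissible, \eqref{e:TR} produces symmetric meromorphic differentials. They have poles only where an argument is a ramification point with $s_q\geq1$. For this, $y$ need only be given near the ramification points.
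\end{theorem}

Call an expression $A(z)$ \emph{regular} at $q$ if $\langle A(z)\phi(z_1)\cdots\phi(z_n)\rangle$ is holomorphic at $z=q$ for all $n\geq0$. Here the $z_i$ are any distinct unramified points away from those where $A$ evaluates $\phi$. By \eqref{e:conn}, it is equivalent to ask this of all $\langle A(z)\,|\,z_{\set n}\rangle$. As the $z_i$ are arbitrary, a regular expression stays regular when multiplied by an expression located elsewhere. In particular, \emph{a product of expressions regular at distinct points is jointly regular}, since its Laurent series has no negative power of any variable.

The following symmetric expression in $\ff_q(z)$ is regarded as a function of $x=x(z)$:
\[
 Q_q(x,\lambda)=\prod_{w\in\ff_q(z)}\Big(1+\frac{\hslash\,\phi(w)}{(Y(w)-\lambda)\,dX}\Big).
\]

\begin{lemma}\label{l:loop}
For every $q\in\Sigma$, the form $T_q$ is regular at $q$ and $\phi$ has no residue at $q$. Moreover $(Q_q-1)\,dX$ is regular at $x(q)$, holomorphically in $\lambda\in\P^1\setminus\{Y(q)\}$.
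\end{lemma}

\begin{proof}
Partial fractions in $\lambda$ give
\begin{equation}\label{e:pf}
 (Q_q-1)\,dX=\hslash\sum_{w\in\ff_q(z)}\frac{T_q(w)}{Y(w)-\lambda}.
\end{equation}
Comparing coefficients of $\lambda^{-1}$ at infinity, we see that $\phi-T_q$ sums to zero over $\ff_q(z)$. So it has no residue at $q$. Formula \eqref{e:TR} then says that $\phi$ and $\phi-T_q$ have the same principal part at $q$, which proves the first sentence. The second follows from \eqref{e:pf}, because the pushforward of a holomorphic one-form is holomorphic.
\end{proof}

We may thus delete $T_q$ from \eqref{e:TR} and move the base points. If disjoint discs $D_a$, with centres $a$, contain all ramification points, and the $z_i$ lie outside their closures, we get the \emph{projection property}
\begin{equation}\label{e:proj}
 \omega_{g,n+1}(z_0,z_{\set n})=\sum_a\frac1{2\pi i}\oint_{\partial D_a}\Big(\int_a^zB(z_0,\cdot)\Big)\,\omega_{g,n+1}(z,z_{\set n}).
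\end{equation}

\section{Transalgebraic spectral curves}\label{s:trans}

\begin{definition}[\cite{BKW24}]
A \emph{compact transalgebraic spectral curve} $\cS=(\Sigma,x,y,B)$ is defined like a meromorphic one, except that $x=M_0e^{M_1}$ and $Y=M_2$ with $M_0,M_1,M_2$ meromorphic. Let $R_\infty$ be the set of poles of $M_1$, let $R_0$ be the set of ramification points of $x$ on $\Sigma\setminus R_\infty$, and put $R=R_0\cup R_\infty$. The curve is \emph{admissible} if the points of $R_0$ are admissible and the points of $R_\infty$ are poles of $M_2$.
\end{definition}

The form $dX=dM_0/M_0+dM_1$ is meromorphic, so $R$ is finite. Let $\cS_N^\tau=(\Sigma,x_N,y_N,B)$ be given by \eqref{e:xN}. The correlators of $\cS$ are defined in \cite[Definition~4.2]{BKW24} as the limits of those of $\cS^\tau_N$. This presupposes that the latter are defined, that is, that for each $\tau$ the $\cS_N^\tau$ are admissible spectral curves for large $N$. We keep that convention, and extract the two properties that we need.

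\begin{definition}\label{d:approx}
Admissible meromorphic spectral curves $\cS_N=(\Sigma,x_N,M_2/x_N,B)$ form an \emph{approximating sequence} for $\cS$ if
\begin{enumerate}
\item[(A1)] $x_N/x\to1$ locally uniformly on $\Sigma\setminus R_\infty$;
\item[(A2)] at each $a\in R_\infty$, either the pole of $M_2$ is simple, or else, for large $N$, the form $\omega_{0,1}^N$ has a pole and $\phi$ is regular on $\cS_N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:seq}
For every $\tau\in\C$, the curves $\cS^\tau_N$ form an approximating sequence.
\end{lemma}

\begin{proof}
(A1) is clear. At $a\in R_\infty$, let $M_0,M_1,M_2$ have orders $m_0,-m_1,-m_2$. We may assume $m_2\geq2$. The order $\mu$ of $x_N$ at $a$ is $m_0+Nm_1$ for $\tau=0$, is $m_0-Nm_1$ for $\tau=1$, and is $m_0$ otherwise. If $|\mu|=1$, then $a$ is unramified. If $\mu\neq0$ and $\mu\nmid m_2$, then $s_a=-m_2$. In both cases (A2) holds by Theorem~\ref{t:sym}, and this settles $\tau=0,1$. Admissibility of $\cS_N^0$, with $N$ a large multiple of $m_2$, now gives $\gcd(m_0,m_2)=1$. This settles the other $\tau$.
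\end{proof}

\begin{remark}
In \cite{BKW24} the points $a\in R_\infty$ are taken to have $s_a\leq-1$ on $\cS_N^\tau$ and to contribute nothing, which is the second alternative in (A2). If such points are simply omitted from \eqref{e:TR}, our proof needs no coprimality there. The first alternative covers a further case: for $x=e^{z^3}$, $Y=z$ and $\tau\neq0,1$, the point $\infty$ has $(r,s)=(3,2)$ on $\cS_N^\tau$ and does contribute. Separation of points will be used only near $R_0$.
\end{remark}

\section{Topological recursion on transalgebraic spectral curves}\label{s:main}

\subsection{Rewriting topological recursion}

In this subsection the curve is meromorphic and admissible. The form $T_q=\phi+O(\hslash)$ is regular at one point. We need forms $\phi+O(\hslash)$ that are regular on a whole disc, and we give two: $T_U$ for use near $R_0$, and $\Theta$ for use near $R_\infty$.

\begin{lemma}\label{l:merge}
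Suppose that $x$ maps an open set $U\subset\Sigma$ properly onto a disc, and that $Y\colon U\to\P^1$ is injective on each fibre. Define $T_U(z)$ as in \eqref{e:T}, with the product over all other points of $U$ in the fibre of $z$. Then $T_U$ is regular on $U$.
\end{lemma}

\begin{proof}
Near $q\in U$ we have $T_U(z)=T_q(z)\prod_pQ_p(x(z),Y(z))$, where $p$ runs over the other points of $U$ in the fibre of $q$. Since $Y(p)\neq Y(q)$ and $dx/x$ has no zero on $\P^1$, all the factors are regular by Lemma~\ref{l:loop}. They are located at distinct points, so their product is regular.
\end{proof}

For the second form we need products of $\phi$'s at one point. For points $w,w_i$ near an unramified point, define \emph{normal ordering} by $\no{1}=1$ and Wick's rule
\begin{equation}\label{e:wick}
 \phi(w)\,\no{\prod_i\phi(w_i)}\;=\;\no{\phi(w)\prod_i\phi(w_i)}
 +\sum_i\frac{dx(w)\,dx(w_i)}{(x(w)-x(w_i))^2}\;\no{\prod_{j\neq i}\phi(w_j)}\,.
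\end{equation}
In a bracket, this replaces $B$ by $\bar B=B-\frac{dx_1dx_2}{(x_1-x_2)^2}$ whenever both arguments come from the same pair of colons. As $\bar B$ is holomorphic on the diagonal, we may differentiate inside colons and then let the points coincide. By Cauchy's formula, the result is an integral of ordinary products of $\phi$'s, so our remarks on regularity apply to it.

Put $J=Y+\hslash\phi/dX$ and
\[
 V(z,u)=\no{\exp\Big(\frac1\hslash\int_{X}^{X+\hslash u}J\,dX\Big)}
 \;=\;\no{\exp\Big(\sum_{k\geq1}\frac{\hslash^{k-1}u^k}{k!}\,\partial_X^{k-1}J(z)\Big)}\,.
\]
Define one-forms $W_l$ and $\Theta$ by
\begin{equation}\label{e:Theta}
 \big(e^{-uY}V-1\big)\,dX=\hslash\sum_{l\geq0}u^{l+1}W_l,
 \qquad
 \Theta=\sum_{l\geq0}\Big(-d\,\frac1{dY}\Big)^{l}W_l,
\end{equation}
where $d\frac1{dY}$ sends $\eta$ to $d(\eta/dY)$. The sums are finite at each order in $\hslash$. We have $W_0=\phi$, $W_1=\frac12dY+O(\hslash)$, and $W_l=O(\hslash)$ for $l\geq2$. Hence \emph{$\phi-\Theta$ is exact and divisible by $\hslash$.}

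\begin{remark}\label{r:local}
In any local coordinate $t$ we have $\bar B=\big(B-\frac{dt_1dt_2}{(t_1-t_2)^2}\big)-d_1d_2\log\frac{x_1-x_2}{t_1-t_2}$. The Taylor coefficients of the last term along the diagonal are polynomials in the ratios $x^{(k)}/x'$. So each coefficient of $\langle\Theta(z)\,|\,z_{\set n}\rangle$ is a universal polynomial in $1/X'$, $1/Y'$ and the derivatives of $X'$, of $Y'$, of the correlators and of the holomorphic part of $B$. In particular, $\Theta$ makes sense whenever $dX$ is meromorphic.
\end{remark}

\begin{proposition}\label{p:key}
If $Y$ is finite at $q$ and $dY(q)\neq0$, then $\Theta$ is regular at $q$.
\end{proposition}

\begin{proof}
Both $T_q$ and $\Theta$ are unchanged by $(x,Y,u)\mapsto(1/x,-Y,-u)$ and by adding a constant to $Y$. We may therefore assume $x(q)\neq\infty$ and $Y(q)=0$. Put $r=r_q$, and let $Y_j,J_j,V_j$ be the values of $Y,J,V$ on the $r$ sheets near $q$, as functions of $x$. Call $A(x)$ \emph{null} if $A\,dx/x$ is regular at $x(q)$. This means that $A$ is regular there, and also vanishes there if $x(q)=0$. The operator $\partial_X$ preserves null expressions.

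\smallskip
\emph{First step: the loop equations.}
Let $e_i$ be the $i$th elementary symmetric polynomial in $J_1,\dots,J_r$. We have
\[
 \prod_j(J_j-\lambda)=Q_q(x,\lambda)\prod_j(Y_j-\lambda).
\]
By Lemma~\ref{l:loop} and $Y(q)=0$, the right-hand side is $(-\lambda)^r$ plus a null expression for every $\lambda\in\C^*$. So $e_1,\dots,e_r$ are null.

\smallskip
\emph{Second step: a Newton identity.}
Let $e_i^{(j)}$ be $e_i$ with $J_j$ set to zero, and put $E_i=\sum_je_i^{(j)}V_j$. Thus $E_0=\sum_jV_j$ and $E_r=0$. For $1\leq i\leq r$ define
\[
 \alpha_i(A)=\Res_{\xi=x}\frac{x}{\xi-x}\,e_i(\xi)A(x)\frac{d\xi}{\xi},
 \qquad
 \beta_i(A)=\Res_{\xi=x}e_i(\xi)A(x)\frac{d\xi}{\xi}.
\]
We claim that
\begin{equation}\label{e:newton}
 E_i+(\partial_u-\hslash\partial_X)E_{i-1}=\alpha_i(E_0)-\frac{\beta_i(E_0)}{e^{\hslash u}-1},
 \qquad \beta_1(E_0)=0 .
\end{equation}
Indeed, $e_i=e_i^{(j)}+e_{i-1}^{(j)}J_j$, so Wick's rule \eqref{e:wick} gives
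\[
 e_i(\xi)V_j=e_i^{(j)}(\xi)V_j+e_{i-1}^{(j)}(\xi)\big(\no{J_j(\xi)V_j}+\hslash\,c\,V_j\big),
 \qquad c=\frac{\xi}{\xi-e^{\hslash u}x}-\frac{\xi}{\xi-x}.
\]
Here $c$ is expanded in $u$, and it is the only factor singular at $\xi=x$. Since $c\,d\xi/\xi$ has no residue, $\beta_1(E_0)=0$. Since
\[
 \Big(\frac{x}{\xi-x}-\frac1{e^{\hslash u}-1}\Big)\,c=-\frac{x\xi}{(\xi-x)^2},
\]
the right-hand side of the first equation in \eqref{e:newton} equals
\[
 E_i+\sum_j\Big(e_{i-1}^{(j)}\,\no{J_jV_j}-\hslash\big(\partial_Xe_{i-1}^{(j)}\big)V_j\Big).
\]
This is the left-hand side, because $\no{J_jV_j}=(\partial_u-\hslash\partial_X)V_j$.

\smallskip
\emph{Third step: $E_0-r$ is null.}
By the first step, $e_i(\xi)\,d\xi/\xi$ is regular at $x(q)$. The residues defining $\alpha_i$ and $\beta_i$ are therefore integrals over a fixed small circle around $x(q)$, with $x$ inside it. On that circle $e_i(\xi)$ is located away from $q$, so $\alpha_i$ and $\beta_i$ preserve null expressions. Also, $\alpha_i(1)=e_i$ and $\beta_i(1)=0$ are null.

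Write $E_{i,k}=[u^k]E_i$, so that $E_{0,0}=r$. We show by induction on $k$ that all the other $E_{i,k}$ are null. For $k=0$ we have $E_{i,0}=(r-i)e_i$. Given the claim up to $k$, the coefficient of $u^k$ in \eqref{e:newton} shows that
\[
 (k+1)E_{i-1,k+1}+\hslash^{-1}\beta_i(E_{0,k+1})
\]
is null for $1\leq i\leq r$. For $i=1$ the second term vanishes, so $E_{0,k+1}$ is null. The second term is then null for every $i$, and hence so is $E_{i-1,k+1}$.

\smallskip
\emph{Fourth step: integration by parts.}
The function $\sum_je^{uY_j}-r$ is null too. Subtracting, we see that the pushforward of $(V-e^{uY})\,dX$ is regular at $x(q)$, so this form has no residue at $q$. By \eqref{e:Theta},
\[
 \Res_qe^{uY}\Theta=\Res_qe^{uY}\sum_lu^lW_l=\frac1{\hslash u}\Res_q\,(V-e^{uY})\,dX=0 .
\]
Thus $\Res_qY^k\Theta=0$ for all $k\geq0$. As $Y$ is a coordinate centred at $q$, the form $\Theta$ is regular.
\end{proof}

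\begin{lemma}\label{l:poles}
The form $\Theta$ is regular at a pole $q$ of $Y$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega_{0,1}$ has a pole at $q$ and $\phi$ is regular at $q$;
\item[(b)] the pole of $Y$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give $\zeta$ and $d\zeta$ degree $1$, and let the degree of a series be that of its lowest term. Let $Y$ and $dX$ have degrees $-m$ and $\rho$. The pole of $\omega_{0,1}$ means that $m\geq\rho$. Give $u$ degree $m$. Then $uY$ has degree $0$, while $u\partial_X$ and $u/dX$ raise degrees by at least $m-\rho\geq0$.

Brackets of normally ordered $\phi$'s have non-negative degree. Indeed, the correlators are holomorphic at $q$, and $\bar B$ is a holomorphic form plus
\[
 \frac{d\zeta_1\,d\zeta_2}{(\zeta_1-\zeta_2)^2}-\frac{d(\zeta_1^{r_q})\,d(\zeta_2^{r_q})}{(\zeta_1^{r_q}-\zeta_2^{r_q})^2},
\]
which is homogeneous of degree $0$. Every term of $e^{-uY}V-1$ contains $u\partial_X$ or $u/dX$, and so has degree at least $m-\rho$. Hence $W_l$ has degree at least $-lm$. The operator $d\frac1{dY}$ raises degrees by at least $m$, so $\Theta$ has at most a simple pole. It has no residue because $\phi-\Theta$ is exact.

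(b) If $q$ is unramified, (a) applies. Otherwise we move the pole off $q$. Put $t=1/Y$, and replace $Y$ by $Y_\epsilon=1/(t+\epsilon)$ on a small disc around $q$ only. The point $q$ stays admissible, so Theorem~\ref{t:sym} and the local arguments above still apply. The new correlators are polynomials in $\epsilon$, because
\[
 \frac1{Y_\epsilon(w)-Y_\epsilon(z)}=\frac{(t(w)+\epsilon)(t(z)+\epsilon)}{t(z)-t(w)}.
\]
For small $\epsilon\neq0$, the new form $\Theta_\epsilon$ is regular on the disc: by (a) at the unramified point $t=-\epsilon$, and by Proposition~\ref{p:key} elsewhere. As $\epsilon\to0$, its brackets converge to those of $\Theta$ locally uniformly on the punctured disc. By the maximum principle, $\Theta$ is regular at $q$.
\end{proof}

\subsection{Taking the limit}

\begin{theorem}\label{t:main}
Let $\cS$ be a compact admissible transalgebraic spectral curve, and let $\cS_N$ be an approximating sequence, such as $\cS_N^\tau$. For $2g-2+n>0$, the correlators $\omega^N_{g,n}$ converge locally uniformly on $(\Sigma\setminus R)^n$ to symmetric meromorphic differentials $\omega_{g,n}$ on $\Sigma^n$. These are determined by $\omega_{0,2}=B$ and the recursion on $\cS$
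\begin{equation}\label{e:main}
 \omega_{g,n+1}(z_0,z_{\set n})=[\hslash^{2g-1+n}]\sum_{a\in R}\Res_{z=a}\Big(\int_a^zB(z_0,\cdot)\Big)
 \big\langle\phi(z)-\Lambda_a(z)\,\big|\,z_{\set n}\big\rangle,
\end{equation}
where $\Lambda_a=T_a$ for $a\in R_0$ and $\Lambda_a=\Theta$ for $a\in R_\infty$. In particular, they depend neither on $\tau$ nor on the choice of sequence.
\end{theorem}

The two remaining correlators are immediate: $\omega_{0,2}^N=B$, and $\omega_{0,1}^N\to M_2\,dX$ by (A1).

\begin{proof}
\emph{First step: fixed contours.}
Let $K\subset\Sigma\setminus R$ be compact. Around each $a\in R$ choose coordinate discs $D_a=\{|\zeta|<\delta\}$ and $D'_a=\{|\zeta|<3\delta\}$, using the coordinate of Section~\ref{s:TR} if $a\in R_0$. Take $\delta$ so small that the closures of the $D_a'$ are disjoint from each other and from $K$, and that away from their centres
\[
 x\neq0,\infty,\qquad Y\neq Y(a),\infty,\qquad dY\neq0 .
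\]
For $a\in R_0$, require also that $Y$ is injective on each $\ff_a(z)$. By (A1), the $D_a$ contain all ramification points of $x_N$ once $N$ is large.

For $a\in R_\infty$, let $\Lambda_a^N$ be the form $\Theta$ of $\cS_N$. It is regular on $\overline{D_a}\setminus\{a\}$ by Proposition~\ref{p:key}, and at $a$ by (A2) and Lemma~\ref{l:poles}.

For $a\in R_0$, let $\Delta=x(\{|\zeta|<2\delta\})$ and $U_N=D'_a\cap x_N^{-1}(\Delta)$. By (A1) and Rouch\'e's theorem, for large $N$ the set $U_N$ contains $\overline{D_a}$, and $x_N\colon U_N\to\Delta$ is proper of degree $r_a$. Its fibre through $z\in\partial D_a$ converges uniformly to $\ff_a(z)$. The function $Y=x_Ny_N$ is injective on each fibre: it takes the value $Y(a)$ only at $a$, and elsewhere $x_N\neq0$ and $(x_N,y_N)$ is finite and separates points. Let $\Lambda^N_a=T_{U_N}$, which is regular on $\overline{D_a}$ by Lemma~\ref{l:merge}.

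By Cauchy's theorem we may subtract these regular forms in \eqref{e:proj}. For $z_0,\dots,z_n\in K$, and with brackets taken on $\cS_N$, this gives
\begin{equation}\label{e:contour}
 \omega^N_{g,n+1}(z_0,z_{\set n})=[\hslash^{2g-1+n}]\sum_{a\in R}\frac1{2\pi i}\oint_{\partial D_a}\Big(\int_a^zB(z_0,\cdot)\Big)
 \big\langle\phi(z)-\Lambda^N_a(z)\,\big|\,z_{\set n}\big\rangle .
\end{equation}

\smallskip
\emph{Second step: the limit.}
We use induction on $2g-1+n$. As $\phi-\Lambda_a^N$ is divisible by $\hslash$, the integrands in \eqref{e:contour} involve only $B$ and earlier correlators. Each integrand is a finite expression whose shape does not depend on $N$, by \eqref{e:T} and Remark~\ref{r:local}. All its ingredients converge uniformly on $\partial D_a\times K^{n+1}$, and its denominators have nowhere vanishing limits. So $\omega^N_{g,n+1}$ converges uniformly on $K^{n+1}$ to the same integrals formed on $\cS$. Since $K$ was arbitrary, the limit is holomorphic and symmetric on $(\Sigma\setminus R)^{n+1}$.

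The earlier correlators, $dX$ and $Y$ are meromorphic. So the limiting integrand is meromorphic in $z\in D_a$. Its only pole is at $a$, with order bounded independently of the $z_i$. This gives \eqref{e:main}, and shows that $\omega_{g,n+1}$ has poles of bounded order in $z_0$. By symmetry the same bound holds in every variable, so $\omega_{g,n+1}$ is meromorphic on $\Sigma^{n+1}$.
\end{proof}

\begin{example}
Expanding \eqref{e:Theta} gives
\[
 \phi-\Theta=\hslash\,d\Big(\frac{\no{\phi^2}}{2\,dX\,dY}-\frac1{24}\,\partial_Y^2\partial_XY\Big)+O(\hslash^2).
\]
For $x=ze^{-z^r}$ and $Y=z$ on $\P^1$, we have $\bar B(z,z)=\frac1{12}dX^2+O(z^{-2})\,dz^2$ at infinity. The principal part of $\omega_{1,1}$ there is therefore $-\frac r{24}\,d(z^{r-1})$, in agreement with the example in \cite[Section~4.3]{BKW24}.
\end{example}

\section{Topological recursion for Atlantes Hurwitz numbers}\label{s:atlantes}

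For a power series $G$ with $G(0)=1$, and with Schur functions written in the power sums $p_k$, put
\begin{align*}
 Z_G&=\sum_\nu s_\nu(p)\,s_\nu(\hslash^{-1},0,0,\dots)\prod_{(i,j)\in\nu}G\big(\hslash(j-i)\big),\\
 H^G_{g,n}&=[\hslash^{2g-2+n}]\sum_{k_1,\dots,k_n\geq1}
 \frac{\partial^n\log Z_G}{\partial p_{k_1}\cdots\partial p_{k_n}}\bigg|_{p=0}x_1^{k_1}\cdots x_n^{k_n}.
\end{align*}
Each coefficient of $H^G_{g,n}$ is a polynomial in finitely many coefficients of $G$. The choice $G(z)=e^{z^r}$ gives the generating series of $r$-Atlantes Hurwitz numbers \cite{ALS16}.

Let $B=dz_1dz_2/(z_1-z_2)^2$ and $2g-2+n>0$. We use the following result on polynomial weights \cite[Theorem~1.1]{ACEH20}; see also \cite{BDKS24}. If $G$ is a polynomial and both $G$ and $G-zG'$ have simple zeros, then the correlator $\omega_{g,n}$ of $(\P^1,z/G(z),G(z),B)$ expands at $z_1=\dots=z_n=0$ as $d_1\cdots d_nH_{g,n}^G$, where $x_i=x(z_i)$.

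\begin{corollary}[{\cite[Section~6.3]{BKW24}}]\label{c:atlantes}
The same expansion holds for $G(z)=e^{z^r}$ and the correlators of the transalgebraic curve $(\P^1,ze^{-z^r},e^{z^r},B)$.
\end{corollary}

\begin{proof}
Among polynomials of degree $N\geq3$ with constant term $1$, the condition on zeros is Zariski open, and $1+z^N$ satisfies it. Perturbing the Taylor polynomials of $e^{z^r}$, we obtain polynomials $G_N$ that satisfy it and converge to $e^{z^r}$ locally uniformly on $\C$. The curves $(\P^1,z/G_N,G_N,B)$ have $Y=z$ and $s_\infty=-1$, so they are admissible and form an approximating sequence. By Theorem~\ref{t:main}, their correlators converge uniformly near $z_1=\dots=z_n=0$. The coordinates $x_N$ converge to $x$ there, so the expansion coefficients converge too. The coefficients of $H_{g,n}^{G_N}$ converge to those of $H^G_{g,n}$, which proves the claim.
\end{proof}

\section{Conclusion and open questions}\label{s:open}

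Formula \eqref{e:main} can serve as a definition of topological recursion on transalgebraic spectral curves that involves no limit. The pole of $xy$ at an exponential singularity $a$ entered the proof only through Lemma~\ref{l:poles}. If instead $xy$ is finite at $a$ and $d(xy)(a)\neq0$, a case left aside in \cite{BKW24}, then Proposition~\ref{p:key} applies at $a$ itself. The proof of Theorem~\ref{t:main} then goes through with no condition (A2) at that point. We do not know what happens when $a$ is a zero of $d(xy)$.

\end{document}
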